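\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{charter}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The exact shape of the concurrence of excited entangled coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yuan and Hu (arXiv:0905.0799) concluded from plots that the concurrence of a
single-mode excited entangled coherent state grows with the intensity
$|\alpha|^{2}$. We prove this for every sequence of photon additions and
subtractions on one mode, as the simplest case of a sharp bound on the number
of oscillations when both modes are excited. For $m$ and $n$ added photons we
determine the whole shape of the curve. Except for the odd state with $m=n$,
which is always maximally entangled, the concurrence has exactly $\min(m,n)$
local minima and exactly $\min(m,n)$ local maxima, and it equals one at every
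maximum. After the first maximum it never falls below a universal constant
$C_{\ast}\approx0.9938$, which is optimal.
\end{abstract}

PACS number: 03.65.Ud; 03.67.Mn; 42.50.Dv

In Ref.~\cite{YH}, Yuan and Hu corrected the concurrence of the single-mode
excited entangled coherent states (SMEECSs) of Xu and Kuang \cite{XK}. From
plots for several photon numbers they concluded that it is an increasing
function of $|\alpha|^{2}$ with limit one. Zhou and Kuang \cite{ZK} obtained
the corresponding formula for photons added to both modes and examined its
weak-field limit. Later work treats different photon numbers and amplitudes
\cite{DMR,SJP,Ch} and GHZ-type states \cite{DKE}, by closed formulas and plots.
To our knowledge the growth has not been proved for general photon number, even
for one excited mode, and the shape of the curve for two excited modes has not
been determined. We settle both questions in statements (I)--(III) below. The
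growth holds for a much larger class of single-mode excitations, but it fails
as soon as photons are added to both modes.

We begin with the entangled coherent states (ECSs) \cite{Sa} and excite them in
an arbitrary order,
\begin{equation}
|\Psi_{\pm}\rangle=\mathcal{N}_{\pm}\,W_{a}W_{b}
\left(|\alpha,\beta\rangle\pm|-\alpha,-\beta\rangle\right).
\label{state}
\end{equation}
Here $\mathcal{N}_{\pm}$ normalizes the state, $W_{a}$ is any finite product of
factors $a$ and $a^{\dagger}$, and $W_{b}$ is any finite product of factors $b$
and $b^{\dagger}$. We name the modes so that $|\beta|\leq|\alpha|$ and put
\begin{equation}
|\alpha|^{2}=x,\qquad|\beta|^{2}=\kappa x,\qquad0<\kappa\leq1.
\end{equation}
The ratio $\kappa$ is fixed, and the intensity $x$ runs over $(0,\infty)$. The
SMEECSs are the case $\kappa=1$, $W_{a}=a^{\dagger m}$, $W_{b}=1$.

To find the overlaps, consider a product $W$ of $\ell$ factors on one mode. Let
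$h_{i}$ be the net number of photons added by the first $i$ factors to act,
with $h_{0}=0$, and let $r=-\min_{i}h_{i}\geq0$. Then $W$ annihilates the Fock
states with fewer than $r$ photons, and for $j\geq0$
\begin{equation}
W|j+r\rangle=\prod_{i=1}^{\ell}(j+c_{i})^{1/2}\,|j+r+h_{\ell}\rangle,\qquad
c_{i}=r+\max(h_{i-1},h_{i})\geq1.
\end{equation}
The $r$ steps at which $h_{i}$ first reaches $-1,\ldots,-r$ contribute
$(j+r)!/j!$ to $\prod_{i}(j+c_{i})$. Denote the remaining integers $c_{i}$ by
$\lambda_{1},\ldots,\lambda_{d}$. We call $d=\ell-r$ the \emph{order} of $W$.
Thus $a^{\dagger m}$ has order $m$, and $a^{m}$ has order zero. The Fock
expansion of $|\pm\alpha\rangle$ now gives
\begin{equation}
\langle\alpha|W^{\dagger}W|\pm\alpha\rangle=e^{-x}(\pm x)^{r}F(\pm x),\qquad
F(z)=\prod_{i=1}^{d}\left(z\frac{d}{dz}+\lambda_{i}\right)e^{z}.
\label{F}
\end{equation}
This function has the form $F(z)=e^{z}\prod_{i=1}^{d}(z+t_{i})$ with distinct
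$t_{i}>0$, as one sees by induction. Suppose that $R$ is a monic polynomial of
degree $k$ with $k$ distinct negative zeros, and that $\lambda$ is a positive
integer. Then $z^{\lambda}e^{z}R$ vanishes at these zeros, at $0$ and at
$-\infty$. By Rolle's theorem,
$(z\,d/dz+\lambda)(e^{z}R)=z^{1-\lambda}(z^{\lambda}e^{z}R)^{\prime}$ has $k+1$
distinct negative zeros, and it is $e^{z}$ times a monic polynomial of degree
$k+1$. (The fact is known in combinatorial form: normal ordering produces rook
polynomials \cite{Va}, whose zeros are real \cite{Ni}.) The vectors
$W|\alpha\rangle$ and $W|-\alpha\rangle$ have equal norms, so their normalized
overlap is
\begin{equation}
q=(-1)^{r}e^{-2x}B(x),\qquad B(x)=\prod_{i=1}^{d}\frac{t_{i}-x}{t_{i}+x}.
\label{overlap}
\end{equation}

We turn to the concurrence. Let $m$ and $n$ be the orders of $W_{a}$ and
$W_{b}$, and mark the other quantities of each mode by a subscript. The
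standard formula for two nonorthogonal components \cite{Wa} and the addition
theorem for $\cosh$ give
\begin{equation}
C_{\pm}(x)=\frac{\sqrt{(1-q_{a}^{2})(1-q_{b}^{2})}}{1\pm q_{a}q_{b}}
=\frac{1}{\cosh v(x)},
\label{C}
\end{equation}
where, with $\sigma=\pm(-1)^{r_{a}+r_{b}}$,
\begin{equation}
v(x)=\artanh\left[e^{-2\kappa x}B_{b}(\kappa x)\right]
+\sigma\artanh\left[e^{-2x}B_{a}(x)\right].
\label{v}
\end{equation}
The function $v$ is real analytic for $x>0$. It vanishes identically only if
$\kappa=1$, $B_{a}=B_{b}$ and $\sigma=-1$. We call this the \emph{constant
case}, since the concurrence is then one for all $x$. From $|B|\leq1$ we have
$|v|\leq2\artanh e^{-2\kappa x}$, that is,
\begin{equation}
C_{\pm}(x)\geq\tanh(2\kappa x).
\label{floor}
\end{equation}
Hence $C_{\pm}\rightarrow1$ as $x\rightarrow\infty$, uniformly over all
excitations.

To find the shape of $C_{\pm}$ we count the sign changes of $v^{\prime}$. We do
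this first without the exponential factors. Let
\begin{equation}
P(x)=\frac{R(-x)}{R(x)},\qquad R(z)=\prod_{i=1}^{M}(t_{i}+z),\qquad M\geq1,
\label{P}
\end{equation}
where the $t_{i}>0$ are now arbitrary and may coincide. The phase of $R(is)$ is
$\phi(s)=\sum_{k}\arctan(s/t_{k})$, which rises strictly from $0$ to $M\pi/2$.
Define $0=s_{0}<s_{1}<\cdots<s_{M}=\infty$ by $\phi(s_{j})=j\pi/2$. For $j<M$,
the polynomial $R(z)+R(-z)$ vanishes at $\pm is_{j}$ when $j$ is odd, and
$R(z)-R(-z)$ vanishes there when $j$ is even. These are $2M-1$ points, and the
two degrees add up to $2M-1$. So the zeros are simple and there are no others,
as in the Hermite--Biehler theorem. Differentiating
$\artanh P=\frac{1}{2}\ln\{[R(x)+R(-x)]/[R(x)-R(-x)]\}$ we therefore obtain
\begin{equation}
-\frac{d}{dx}\artanh P
=\frac{1}{2x}+\sum_{j=1}^{M-1}\frac{(-1)^{j}x}{x^{2}+s_{j}^{2}}
=x\int_{0}^{\infty}\frac{s\,\epsilon_{P}(s)}{(x^{2}+s^{2})^{2}}\,ds,
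\label{rep}
\end{equation}
where $\epsilon_{P}(s)=(-1)^{j}$ for $s_{j}<s<s_{j+1}$. The last equality is
checked by integrating over each of these intervals.

The useful feature of Eq.~(\ref{rep}) is that its density always has modulus
one. Let $Q$ be a second function of the form (\ref{P}), with any number of
factors, and put $w=\epsilon_{P}+\sigma\epsilon_{Q}$. Then
$w\epsilon_{P}\geq0$, however often $\epsilon_{Q}$ changes sign. We can
therefore apply the classical argument for Descartes' rule of signs for
integral transforms \cite{PS}. For $0\leq j\leq M-1$ and $y>0$ define
\begin{equation}
G_{j}(y)=\int_{0}^{\infty}
\frac{s\,w(s)\prod_{k=1}^{j}(s^{2}-s_{k}^{2})}{(y+s^{2})^{j+2}}\,ds.
\end{equation}
The integrands are $O(s^{-3})$ at infinity, and differentiation under the
integral sign gives
\begin{equation}
\frac{d}{dy}\left[(y+s_{j}^{2})^{j+1}G_{j-1}(y)\right]
=(j+1)(y+s_{j}^{2})^{j}\,G_{j}(y),\qquad1\leq j\leq M-1.
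\end{equation}
By Rolle's theorem $G_{j-1}$ has at most one more positive zero than $G_{j}$,
counting multiplicities. The integrand of $G_{M-1}$ never changes sign, so
$G_{M-1}$ has no zero unless $w=0$ almost everywhere. Consequently
\begin{equation}
\frac{d}{dx}\left(\artanh P+\sigma\artanh Q\right)=-x\,G_{0}(x^{2})
\label{count}
\end{equation}
either vanishes identically or has at most $M-1$ positive zeros, counting
multiplicities.

Now we restore the exponentials. As the integer $K$ tends to infinity,
$S_{K}(x)=[(K-x)/(K+x)]^{K}$ and its derivative converge to $e^{-2x}$ and its
derivative. Choose
\begin{equation}
P=S_{K}(\kappa x)B_{b}(\kappa x),\qquad
Q=S_{K}(\kappa x)\,S_{K}\big((1-\kappa)x\big)\,B_{a}(x),
\end{equation}
and set $v_{K}=\artanh P+\sigma\artanh Q$. Then
$v_{K}^{\prime}(x)\rightarrow v^{\prime}(x)$ for each $x>0$. Both $P$ and $Q$
have the form (\ref{P}), and $P$ has $M=K+n$ factors. Both vanish to order at
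least $K$ at $x=K/\kappa$. Hence at least $K-1$ of the $K+n-1$ zeros allowed
for $v_{K}^{\prime}$ lie at this one point. Unless $v_{K}^{\prime}\equiv0$, at
most $n$ zeros remain for the interval $(0,K/\kappa)$. If $v^{\prime}$ took
nonzero values of alternating sign at $n+2$ successive points, so would
$v_{K}^{\prime}$ for large $K$, and it would have $n+1$ zeros in that interval.
Thus $v^{\prime}$ changes sign at most $n$ times.

Outside the constant case, $v$ is analytic, not identically zero, and tends to
zero, so the zeros of $v$ and of $v^{\prime}$ are isolated and all local
extrema of $C_{\pm}$ are strict. A local minimum of $C_{\pm}$ is a local
maximum of $|v|$, and $v^{\prime}$ changes sign there. There is a local minimum
between any two local maxima of $C_{\pm}$. There is also one to the right of
any local maximum, because $C_{\pm}\leq1$ and $C_{\pm}\rightarrow1$. We have
proved the first result.

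\medskip\noindent\textbf{(I)} \emph{Let $W_{a}$ be arbitrary, let $W_{b}$ have
order $n$, and let $0<\kappa\leq1$. Outside the constant case, $C_{\pm}(x)$ has
at most $n$ local minima and at most $n$ local maxima on $(0,\infty)$. In
particular it equals one at no more than $n$ intensities. If $n=0$, it is
strictly increasing. If $\kappa=1$, the modes may be exchanged, and $n$ may be
replaced by $\min(m,n)$.}\medskip

For the SMEECSs with $m\geq1$, this proves the growth observed in
Ref.~\cite{YH}. It also proves growth when $a^{\dagger m}$ is replaced by any
sequence of additions and subtractions that contains at least one addition.
The same is then true for every superposition
$\mu|\alpha,\beta\rangle+\nu|-\alpha,-\beta\rangle$ with $\mu\nu\neq0$, since
the general formula of Ref.~\cite{Wa} can be arranged as
\begin{equation}
\frac{1}{C}
=\frac{|\mu|^{2}+|\nu|^{2}+2q_{a}q_{b}\operatorname{Re}(\mu^{\ast}\nu)}
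{2|\mu\nu|\sqrt{(1-q_{a}^{2})(1-q_{b}^{2})}}
=\frac{1}{4|\mu\nu|}\left(\frac{|\mu+\nu|^{2}}{C_{+}}
+\frac{|\mu-\nu|^{2}}{C_{-}}\right).
\end{equation}
Statement (I) also covers every bipartition of an excited GHZ-type ECS whose
amplitudes are scaled together. Indeed, the overlaps (\ref{overlap}) of the
modes held by one party multiply to an expression of the same form, in which
the intensities add and the orders add.

We show next that the bound in (I) is attained for every $n$. From here on
$W_{a}=a^{\dagger m}$ and $W_{b}=b^{\dagger n}$, so that $\sigma=\pm1$ is the
sign in Eq.~(\ref{state}). For the photon-added coherent states
$a^{\dagger k}|\pm\alpha\rangle$ \cite{AT}, the function $F$ of Eq.~(\ref{F})
is $k!F_{k}$, where
\begin{equation}
F_{k}(z)=\sum_{j=0}^{\infty}\binom{k+j}{j}\frac{z^{j}}{j!}=e^{z}L_{k}(-z)
\label{Fk}
\end{equation}
and $L_{k}$ is the Laguerre polynomial. Writing $f_{k}(x)=F_{k}(-x)$, we
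recover the overlaps $p_{k}$ of Refs.~\cite{YH,ZK}, and Eq.~(\ref{v}) becomes
\begin{equation}
v(x)=\artanh p_{n}(\kappa x)\pm\artanh p_{m}(x),\qquad
p_{k}=\frac{f_{k}}{F_{k}}=e^{-2x}\frac{L_{k}(x)}{L_{k}(-x)}.
\label{pk}
\end{equation}
Comparison of coefficients in Eq.~(\ref{Fk}) gives
$zF_{k}^{\prime}=(k+1)(F_{k+1}-F_{k})$ and
$F_{k+1}^{\prime}=F_{k}^{\prime}+F_{k+1}$. With $\eta=\sqrt{x/(k+1)}$ these
imply
\begin{equation}
F_{k+1}=F_{k}+\eta^{2}F_{k}^{\prime},\qquad
f_{k+1}=f_{k}+\eta^{2}f_{k}^{\prime},\qquad
f_{k+1}^{\prime}=f_{k}^{\prime}-f_{k+1},
\label{rec}
\end{equation}
and hence
\begin{equation}
xf_{k}^{\prime\prime}+(1+x)f_{k}^{\prime}+(k+1)f_{k}=0,
\label{ode}
\end{equation}
\begin{equation}
p_{k+1}-p_{k}=\eta^{2}\,\frac{F_{k}}{F_{k+1}}\,p_{k}^{\prime}.
\label{step}
\end{equation}

To compare the two terms of $v$ we use an envelope built from Sonin's function
\cite{Sz},
\begin{equation}
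E_{k}(x)=\frac{\sqrt{T_{k}(x)}}{F_{k}(x)},\qquad
T_{k}=f_{k}^{2}+\frac{x}{k+1}f_{k}^{\prime\,2}.
\end{equation}
Clearly $|p_{k}|\leq E_{k}$, with equality where $f_{k}^{\prime}=0$. Also
$T_{k}>0$, because the zeros of $f_{k}$ are simple. Eq.~(\ref{ode}) gives
\begin{equation}
T_{k}^{\prime}=-\frac{1+2x}{k+1}f_{k}^{\prime\,2}\leq0,
\label{sonin}
\end{equation}
so $E_{k}(x)$ decreases strictly in $x$. It also decreases strictly in $k$. To
see this, write Eq.~(\ref{rec}) as
\begin{equation}
\begin{pmatrix}f_{k+1}\\ \eta f_{k+1}^{\prime}\end{pmatrix}
=\begin{pmatrix}1&\eta\\ -\eta&1-\eta^{2}\end{pmatrix}
\begin{pmatrix}f_{k}\\ \eta f_{k}^{\prime}\end{pmatrix}.
\end{equation}
The matrix has determinant one, and the squares of its entries add up to
$2+\eta^{4}$. Its singular values $\rho>1$ and $1/\rho$ thus satisfy
$\rho-1/\rho=\eta^{2}$, whence $\rho<1+\eta^{2}$. It follows that
\begin{equation}
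T_{k+1}\leq f_{k+1}^{2}+\eta^{2}f_{k+1}^{\prime\,2}<(1+\eta^{2})^{2}\,T_{k}.
\end{equation}
On the other hand, the series (\ref{Fk}) shows that $F_{k}^{\prime}\geq F_{k}$
for $x>0$, so $F_{k+1}\geq(1+\eta^{2})F_{k}$. Therefore $E_{k+1}(x)<E_{k}(x)$.

Suppose now that $m\geq n\geq1$, and exclude the constant case, which is the
minus sign with $m=n$ and $\kappa=1$. For $k\geq1$ let $\tau_{k}$ be the
smallest zero of $L_{k}$. By the product form (\ref{overlap}), $p_{k}>0$ on
$(0,\tau_{k})$ and $p_{k}^{\prime}<0$ on $(0,\tau_{k}]$. Eq.~(\ref{step}) then
gives $p_{k+1}<p_{k}$ on $(0,\tau_{k}]$, and so $\tau_{k+1}<\tau_{k}$. For
$0<x<\tau_{m}$ we thus have $0<p_{m}(x)\leq p_{n}(x)\leq p_{n}(\kappa x)$, and
$p_{m}(x)=p_{n}(\kappa x)$ only if $m=n$ and $\kappa=1$. Hence
\begin{equation}
v(x)>0\qquad\text{for }0<x<\tau_{m}.
\label{start}
\end{equation}
The derivative $f_{n}^{\prime}=-e^{-x}L_{n}^{(1)}(x)$, with $L_{n}^{(1)}$ the
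associated Laguerre polynomial, has $n$ zeros $\xi_{1}<\cdots<\xi_{n}$. By
Rolle's theorem one lies between each two consecutive zeros of $L_{n}$, and one
lies beyond the last. So $p_{n}(\xi_{j})$ has the sign $(-1)^{j}$. If $m>n$ or
$\kappa<1$, the two monotonicity properties of the envelope give
\begin{equation}
|p_{m}(\xi_{j}/\kappa)|\leq E_{m}(\xi_{j}/\kappa)<E_{n}(\xi_{j})
=|p_{n}(\xi_{j})|.
\end{equation}
If instead $m=n$ and $\kappa=1$, then $v=2\artanh p_{n}$. In both cases
$v(\xi_{j}/\kappa)$ has the sign $(-1)^{j}$. Together with Eq.~(\ref{start})
this yields zeros $x_{1}<\cdots<x_{n}$ of $v$ with
\begin{equation}
\xi_{j-1}<\kappa x_{j}<\xi_{j},\qquad\xi_{0}=0.
\label{interlace}
\end{equation}
Each $x_{j}$ is a local maximum of $C_{\pm}$. With $x_{n+1}=\infty$, each of
the $n$ intervals $(x_{j},x_{j+1})$ contains a local minimum. By (I) there can
be no other extremum, and the shape of the curve is determined.

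\medskip\noindent\textbf{(II)} \emph{Let $W_{a}=a^{\dagger m}$ and
$W_{b}=b^{\dagger n}$ with $m\geq n\geq1$ and $0<\kappa\leq1$, and exclude the
constant case. Then $C_{\pm}=1$ at exactly $n$ intensities
$x_{1}<\cdots<x_{n}$, which satisfy Eq.~(\ref{interlace}). The concurrence is
strictly increasing on $(0,x_{1})$. On each of the intervals $(x_{j},x_{j+1})$,
including $(x_{n},\infty)$, it falls strictly to a single minimum and then
rises strictly towards one.}\medskip

For equal amplitudes, (I) and (II) cover all pairs $(m,n)$. As a check, take
$\kappa=1$, $m=2$ and $n=1$. The condition $v=0$ says that the even part (plus
sign) or the odd part (minus sign) of
$L_{1}(x)L_{2}(-x)=1+x-\frac{3}{2}x^{2}-\frac{1}{2}x^{3}$ vanishes. Thus
$C_{+}=1$ only at $x=\sqrt{2/3}$, and $C_{-}=1$ only at $x=\sqrt{2}$.

The first maximum comes early when $n$ is large. Newton's identities for
$L_{n}^{(1)}(x)=\sum_{j=0}^{n}\binom{n+1}{j+1}(-x)^{j}/j!$ give the classical
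Euler--Rayleigh bound on $\xi_{1}$, and with it
\begin{equation}
\kappa x_{1}<\xi_{1}\leq\frac{\sum_{j=1}^{n}\xi_{j}^{-2}}
{\sum_{j=1}^{n}\xi_{j}^{-3}}
=\frac{n(n+2)/12}{n(n+1)(n+2)/48}=\frac{4}{n+1}.
\label{first}
\end{equation}

It remains to find how deep the minima can be. For $k\geq1$ let
$\gamma_{k}=\max_{x\geq\tau_{k}}|p_{k}(x)|$. This maximum is attained at a
point $x>\tau_{k}>\tau_{k+1}$ where $p_{k}^{\prime}=0$, and there
$p_{k+1}=p_{k}$ by Eq.~(\ref{step}). Hence $\gamma_{k}\leq\gamma_{k+1}$.
(Extrema of consecutive degrees were compared in a similar way by Szeg\H{o} and
Todd \cite{To}.) To find the limit, put $x=u^{2}/[4(k+1)]$. Then
\begin{equation}
F_{k}(\pm x)=\sum_{j=0}^{\infty}\frac{(k+1)(k+2)\cdots(k+j)}{(k+1)^{j}}\,
\frac{(\pm u^{2}/4)^{j}}{(j!)^{2}}.
\end{equation}
The first fraction lies between $1$ and $j!$ and tends to $1$ as
$k\rightarrow\infty$. So $F_{k}(x)$ and $f_{k}(x)$ converge to the Bessel
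functions $I_{0}(u)$ and $J_{0}(u)$, uniformly for bounded $u$. Since $J_{0}$
changes sign at its first positive zero $u_{0}$, the value of $u$ belonging to
$\tau_{k}$ tends to $u_{0}$. Moreover $F_{k}(x)\geq I_{0}(u)$, and
$f_{k}^{2}\leq T_{k}(0)=1$ by Eq.~(\ref{sonin}). Thus
$|p_{k}|\leq1/I_{0}(u)$, which controls large $u$ uniformly in $k$. We conclude
that
\begin{equation}
\gamma_{k}\leq\lim_{l\rightarrow\infty}\gamma_{l}
=\gamma\equiv\max_{u\geq u_{0}}\frac{|J_{0}(u)|}{I_{0}(u)}.
\label{gamma}
\end{equation}

Now let $x\geq x_{1}$ in the setting of (II). Eq.~(\ref{start}) shows that
$x\geq\tau_{m}$, so $|p_{m}(x)|\leq\gamma$. If $\kappa x\geq\tau_{n}$, then
also $|p_{n}(\kappa x)|\leq\gamma$, and $|v|\leq2\artanh\gamma$. If
$\kappa x<\tau_{n}$, then $x_{1}\leq x<\xi_{1}/\kappa$, so $v(x)\leq0$, whereas
the first term of $v$ in Eq.~(\ref{pk}) is positive. In that case
$|v|\leq\artanh\gamma$. Either way
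$C_{\pm}\geq(1-\gamma^{2})/(1+\gamma^{2})$. Conversely, for the plus sign with
$m=n$ and $\kappa=1$ we have $x_{1}=\tau_{n}$, and the smallest value of
$C_{+}$ beyond $x_{1}$ is $(1-\gamma_{n}^{2})/(1+\gamma_{n}^{2})$. With
Eqs.~(\ref{first}) and (\ref{gamma}) this proves the last result.

\medskip\noindent\textbf{(III)} \emph{Under the assumptions of (II),}
\begin{equation}
C_{\pm}(x)\geq C_{\ast}\equiv\frac{1-\gamma^{2}}{1+\gamma^{2}}
\qquad\text{\emph{for all} }x\geq x_{1},
\end{equation}
\emph{and in particular whenever $|\beta|^{2}\geq4/(n+1)$. No larger constant
is valid for all $m\geq n\geq1$ and all $x\geq x_{1}$.}\medskip

The positive stationary points of $J_{0}/I_{0}$ are the roots
$u\approx3.196,\ 6.306,\ldots$ of $J_{0}I_{1}+J_{1}I_{0}=0$, familiar from the
vibrations of a clamped circular plate. The first one gives the maximum in
Eq.~(\ref{gamma}), since $1/I_{0}(6)<0.015$. The tables of Ref.~\cite{AS} then
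give $\gamma\approx0.0557$ and $C_{\ast}\approx0.9938$. The oscillations are
therefore smaller than one percent, and they are easily missed in a plot.

Finally we compare these results with the earlier ones. Statement (II) shows
that the growth found in Ref.~\cite{YH} has no analogue for photons added to
both modes: maximal entanglement is reached at finite intensity and then lost
again, exactly $n$ times. The growth also depends on the excited mode not being
the weaker one. For $m=0$, $n\geq1$, $\kappa<1$ and $\sigma=(-1)^{n+1}$, the
function $v$ has the sign $\sigma$ at $x=\tau_{n}/\kappa$ and the opposite sign
for large $x$, so the concurrence touches one and then falls. For $\kappa=1$,
the expansion $p_{k}=(-1)^{k}e^{-2x}[1-2k^{2}/x+O(x^{-2})]$ and Eq.~(\ref{C})
give the strong-field behavior
\begin{equation}
1-C_{\pm}=2e^{-4x}\times
\begin{cases}
1-2(m^{2}+n^{2})/x+O(x^{-2}), & \sigma=(-1)^{m+n},\\[2pt]
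(m^{2}-n^{2})^{2}/x^{2}+O(x^{-3}), & \sigma=-(-1)^{m+n}.
\end{cases}
\label{rate}
\end{equation}
Both the number of maxima and Eq.~(\ref{rate}) depend on how a fixed total
$m+n$ is shared between the modes. The concurrence is therefore not a function
of the total alone, contrary to the second identity in Eq.~(23) of the arXiv
version of Ref.~\cite{ZK}. That paper also finds, from the weak-field limit,
that $m$ photons in each mode give more entanglement than $2m$ photons in one
mode. Eq.~(\ref{rate}) shows that for $|\Psi_{+}\rangle$ this ordering is
reversed in sufficiently strong fields, for every $m\geq1$.

\end{document}
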